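\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PO}{\mathrm{P}\Omega}
\DeclareMathOperator{\Aut}{Aut}

\title{Transitive conference graphs with irrational eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
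\maketitle

\begin{abstract}
We prove that a vertex-primitive strongly regular graph with an
irrational eigenvalue has prime power order, and that the order of a
vertex-transitive one is a prime times a square. Thus the Paley graphs
account for all orders of the first kind of graph and for all eigenvalue
fields of the second. In particular, no conference graph on $65$ or $85$
vertices is vertex-transitive. The proofs use the classification of
finite simple groups.
\end{abstract}

\section{Introduction}

A \emph{conference graph} on $v$ vertices is a strongly regular graph with
parameters $\bigl(v,\frac{v-1}2,\frac{v-5}4,\frac{v-1}4\bigr)$. Bordering
its Seidel matrix gives a symmetric conference matrix of order $v+1$, and
$v$ must be a sum of two squares congruent to $1$ mod $4$. The nontrivial
eigenvalues are $(-1\pm\sqrt v)/2$. The strongly regular graphs with an
irrational eigenvalue are exactly the conference graphs for which $v$ is
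not a square \cite[\S\S1.1, 8.2]{BvM}.

The Paley graphs have prime power order and primitive automorphism
groups. Mathon \cite{Mathon} constructed conference graphs of other
orders, beginning with $45=5\cdot3^2$. The graphs of Gritsenko
\cite{Gritsenko} on $65$ vertices and of Verma \cite{Verma} on $85$
vertices go further: their eigenvalue fields $\Q(\sqrt{65})$ and
$\Q(\sqrt{85})$ belong to no Paley graph. Both were found by computer, and
one would like to know whether such orders admit a homogeneous
construction resembling Paley's.

For Cayley graphs of abelian groups the answer is known. A nonsquare
order must be a prime power \cite{Ma}, and the square orders were
determined by Polhill \cite{Polhill} and Wang \cite{Wang}. Peisert
\cite{Peisert} classified the self-complementary arc-transitive graphs,
which are conference graphs of prime power order. We treat arbitrary
transitive and primitive groups.

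\begin{theorem}\label{thm:main}
Let $\Gamma$ be a strongly regular graph on $v$ vertices with an
irrational eigenvalue.
\begin{enumerate}
 \item[(a)] If $\Aut\Gamma$ is transitive, then $v$ is a square times a
 prime $p\equiv1\pmod4$.
 \item[(b)] If $\Aut\Gamma$ is primitive, then $v$ is an odd power of $p$,
 and $\Gamma$ is a Cayley graph of an elementary abelian group.
\end{enumerate}
\end{theorem}

The Paley graphs show that every prime in (a) and every order in (b)
occurs. The theorem falls short of the central problem, whether a
conference graph exists for every admissible $v$, and it settles no new
case of that problem. It shows that a general construction cannot be
vertex-transitive.

Section~\ref{sec:fix} gives two parity conditions on automorphisms and
deduces (a) from a theorem of Fein, Kantor and Schacher \cite{FKS}. The
parity conditions come from the standard character method of Higman; see
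\cite[\S3.7]{Cameron} and \cite{BL}. Section~\ref{sec:prim} proves (b)
using the classification of primitive groups of odd degree
\cite{Kantor,LS}, which Kantor applied in a similar way to projective
planes. Section~\ref{sec:equiv} translates the results to related
objects.

\section{Fixed points}\label{sec:fix}

Throughout, $\Gamma$ is a conference graph on $v$ vertices, $v$ is not a
square, and $d>1$ is the squarefree part of $v$. Then $d\equiv1\pmod4$,
so $\Q(\sqrt d)$ lies in the field of $N$th roots of unity exactly when
$d\mid N$. If $A$ is the adjacency matrix, the Seidel matrix $S=J-I-2A$
satisfies
\[
 S\one=0,\qquad S^2=vI-J.
\]
Let $\chi_+$ and $\chi_-$ be the characters of $\Aut\Gamma$ on the
eigenspaces of $S$ for $\sqrt v$ and $-\sqrt v$. For an automorphism $g$,
let $\pi(g)$ be its number of fixed vertices, and put
$\tau(g)=\sum_xS_{x,g(x)}$. Taking the traces of the permutation matrix
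of $g$ and of its product with $S$ gives
\begin{equation}\label{eq:trace}
 \pi=1+\chi_++\chi_-,\qquad \tau=\sqrt v\,(\chi_+-\chi_-).
\end{equation}
We write $\Q(\varphi)$ for the field generated by the values of a
character $\varphi$.

\begin{lemma}\label{lem:parity}
Let $H$ be a subgroup of $\Aut\Gamma$.
\begin{enumerate}
 \item[(a)] If $g\in H$ and $\pi(g)$ is even, then $d$ divides the order
 of $g$.
 \item[(b)] If $\varphi$ is an irreducible character of $H$ and
 $\sqrt d\notin\Q(\varphi)$, then $\varphi$ has even multiplicity in
 $\pi|_H-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the integer $\tau(g)$ is a sum of $v-\pi(g)$ signs, so it is odd
and in particular nonzero. If $g$ has order $N$, then $\chi_\pm(g)$ are
sums of $N$th roots of unity. By~\eqref{eq:trace}, $\sqrt v$ lies in the
field generated by these roots, and hence $d\mid N$.

In (b), let $m_\pm$ be the multiplicity of $\varphi$ in $\chi_\pm|_H$.
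Since $\tau$ is integer-valued,
\[
 \sqrt v\,(m_+-m_-)=\langle\tau|_H,\varphi\rangle\in\Q(\varphi).
\]
Thus $m_+=m_-$, and the multiplicity in $\pi|_H-1$ is $2m_+$.
\end{proof}

A \emph{derangement} is a permutation without fixed points.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Every finite transitive permutation group of degree greater than $1$
contains a derangement of prime power order \cite[Theorem~1]{FKS}. By
Lemma~\ref{lem:parity}(a), the squarefree number $d>1$ divides this prime
power, so $d$ is prime.
\end{proof}

\begin{remark}
The lemma also gives the nonabelian version of the result quoted from
\cite{Ma}. If $\Gamma$ is a Cayley graph of any group, then every prime
divisor of $v$ is the order of a derangement, and so equals $d$. Hence
$v$ is a prime power.
\end{remark}

\section{Primitive groups}\label{sec:prim}

We use the theorem of Liebeck and Saxl \cite{LS} and Kantor \cite{Kantor}
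in the following form. A simple group with several names is listed under
a suitable one, and subgroups are given up to automorphisms of that
group.

\begin{theorem}[Liebeck--Saxl, Kantor]\label{thm:odd}
Let $G$ be a primitive permutation group on a set $X$ of odd size, with
no regular elementary abelian normal subgroup. Then $X=\Delta^k$ and
$T^k\le G$, where $k\ge1$, the nonabelian simple group $T$ is transitive
on $\Delta$, and $T^k$ acts coordinatewise. Moreover $T$ is the socle of
a primitive group on $\Delta$. If $n=|\Delta|$ and $K$ is a point
stabilizer in $T$, then one of the following holds.
\begin{enumerate}
 \item[(1)] $T=A_c$, and $\Delta$ consists of the $j$-subsets of a $c$-set,
 $1\le j<c/2$, or of its partitions into $b$ equal blocks, $1<b<c$; or
 $c=7$ and $n=15$.
 \item[(2)] $T$ is sporadic or is the Tits group ${}^2F_4(2)'$.
 \item[(3)] $K$ is parabolic, and $T$ is $\PSL_m(q)$, $E_6(q)$ or a group
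 of Lie type in characteristic $2$.
\end{enumerate}
In the remaining cases $T$ is of Lie type over $\F_q$ with $q$ odd.
\begin{enumerate}
 \item[(4)] $K$ is the normalizer of a group of the same type over
 $\F_{q_0}$, where $q=q_0^c$ and $c$ is an odd prime.
 \item[(5)] $T=\PSL_2(q)$ and $K$ is dihedral, $A_4$, $S_4$, $A_5$ or
 $\PGL_2(\sqrt q)$; or $T=\PSU_3(5)$ and $K=M_{10}$.
 \item[(6)] $T$ is classical with natural module $V$ of dimension $m\ge3$,
 and $K$ is the stabilizer of a nondegenerate subspace or, for $\PSL_m(q)$,
 of two complementary subspaces of different dimensions.
 \item[(7)] $T$ and $V$ are as in (6), and $K$ is the stabilizer of a
 decomposition $V=V_1\oplus\dots\oplus V_b$ into subspaces of equal
 dimension. These are mutually orthogonal and isometric if $V$ carries a
 form.
 \item[(8)] $q$ is a prime congruent to $\pm3$ mod $8$, and either
 $T=G_2(q)$ and $K$ is $G_2(2)$ or $2^3.\PSL_3(2)$, or $T=\Omega_7(q)$ and
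 $K=\Omega_7(2)$, or $T=\PO_8^+(q)$ and $K$ is $\Omega_8^+(2)$ or
 $2^3.2^6.\PSL_3(2)$.
 \item[(9)] $T$ is exceptional and $K$ lies in one of the subgroups in
 Table~\ref{tab:exc}.
\end{enumerate}
\end{theorem}

In (6) and (7) we take $m\ge4$ for symplectic groups and $m\ge7$ for
orthogonal groups.

\begin{proposition}\label{prop:simple}
Let $T$, $\Delta$ and $n$ be as in Theorem~\ref{thm:odd}, let $\theta$ be
the permutation character of $T$ on $\Delta$, and let $p\equiv1\pmod4$ be
prime. Then at least one of the following statements is false.
\begin{enumerate}
 \item[(i)] The number $n$ is $p$ times a square.
 \item[(ii)] Every derangement in $T$ has order divisible by $p$.
 \item[(iii)] Every nontrivial irreducible character of $T$ with values in
 $\Q(\sqrt2)$ has even multiplicity in $\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume all three. By (ii) there are no two derangements of coprime
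orders. In particular, at most one prime divides $|T|$ but not $|K|$, and
such a prime equals $p$. We go through the cases of
Theorem~\ref{thm:odd}.

\smallskip\noindent\emph{Case (1).}
The degree $15$ is excluded by (i). Otherwise $\theta$ extends to a
permutation character of $S_c$. On $j$-subsets, this character contains
$\chi^{(c-1,1)}$ once, and its constituents correspond to partitions with
at most two rows. On partitions into $b$ blocks we have $c\ge6$, and the
stabilizer in $S_c$ has one orbit on points and two on pairs. So the
character contains $\chi^{(c-2,2)}$ once, and its constituents have at
most $b\le c/2$ rows. In both cases the partition conjugate to the one
named has too many rows to occur. The named character therefore restricts
to a rational irreducible character of $A_c$ of multiplicity one in
$\theta$, contrary to (iii).

\smallskip\noindent\emph{Case (2).}
The subgroups $K$ and their orders are listed in \cite{Aschbacher,Atlas}.
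Condition (i) leaves only the Held group with $n=187425=17\cdot105^2$ and
$|K|=2^{10}\cdot3\cdot7$, and the Tits group with $n=2925=13\cdot15^2$ and
$|K|=2^{11}\cdot3$. In both, an element of order $5\ne p$ is a
derangement.

\smallskip\noindent\emph{Case (3).}
Let $W$ be the Weyl group and $W_K<W$ the parabolic subgroup corresponding
to $K$. By \cite{CIK}, there is a multiplicity-preserving bijection
between the constituents of $\theta$ and those of the permutation
character $\theta_W$ of $W$ on $W/W_K$, matching the trivial characters.
By \cite{BC}, the constituents of $\theta$ are rational, except that in
types $E_7$ and $E_8$ they may have values in $\Q(\sqrt q)$. These two
types occur here only for even $q$. Hence (iii) gives $\theta_W=1+2\psi$
for a character $\psi$ of $W$. By Jordan's theorem $\theta_W$ vanishes
somewhere, and there $\psi$ takes the value $-1/2$. This is not an
algebraic integer.

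\smallskip
From now on write $q=\ell^f$ with $\ell$ an odd prime. If $ef\ge3$,
Zsigmondy's theorem \cite{Zsigmondy} gives a prime $r_e$ modulo which
$\ell$ has order $ef$. The primes $r_e$ are distinct, $r_e\equiv1\pmod{ef}$,
and $q$ has order $e$ modulo $r_e$.

\smallskip\noindent\emph{Case (4).}
Here $f\ge3$. Let $E$ be the set of $e$ for which the cyclotomic
polynomial $\Phi_e$ divides the order polynomial of $T$. It contains $1$
and $2$. Every prime divisor of $|K|$ other than $\ell$ divides
$\Phi_i(q_0)$ for some $i\in E$. Let $e$ be either the largest odd or the
largest even element of $E$. Then $r_e$ divides $|T|$, and $q_0$ has order
$ce$ modulo $r_e$. If $r_e\mid\Phi_i(q_0)$, then $i$ is $ce$ times a power
of $r_e$. So $i$ is larger than $e$ and has the same parity, whence
$i\notin E$. We have found two primes dividing $|T|$ but not $|K|$.

\smallskip\noindent\emph{Case (5).}
For $\PSU_3(5)$ we have $n=175$, contrary to (i). Let $T=\PSL_2(q)$. If
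$K$ is dihedral, its order divides $q-\varepsilon$, where
$\varepsilon=\pm1$ and $q\equiv\varepsilon\pmod4$. Elements of the coprime
orders $\ell$ and $(q+\varepsilon)/2$ are then derangements. If
$K=\PGL_2(\sqrt q)$, then $r_2\nmid|K|$, and $K$ meets only one of the two
classes of elements of order $\ell$ in $T$. Again there are derangements
of coprime orders.

If $K$ is $A_4$, $S_4$ or $A_5$, its elements have order at most $5$. For
$q\ge13$, elements of the coprime orders $(q\pm1)/2$ are derangements. For
$q=7$ and $q=11$, an element of order $q\ne p$ is a derangement. For $q=9$
we have $n=15$, contrary to (i), and $q=5$ gives the natural action of
$A_5$ from Case~(1).

\smallskip\noindent\emph{Case (6).}
We work in the corresponding quasisimple matrix group and find both a
unipotent and a semisimple derangement. Their orders are coprime.

An element that fixes a point of $\Delta$ preserves both summands of a
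decomposition $V=U\oplus U'$, where $U'=U^\perp$ if there is a form. So a
unipotent element with one Jordan block is a derangement. Such an element
exists unless $V$ is orthogonal of even dimension. In that case there are
elements of Jordan types $(m-1,1)$ and $(m-3,3)$, and at least one of them
has no direct summand of dimension $\dim U$.

In the linear and symplectic cases and for $\Omega_m^-(q)$, an element of
order $r_m$ is irreducible on $V$. So is an element of order $r_{2m}$ in
$\SU_m(q)$ for odd $m$. These elements are derangements.

For $\Omega_m^+(q)$, and for $\SU_m(q)$ with $m$ even, write $V=Y\oplus Y'$
with $Y$ and $Y'$ totally isotropic. Identify $Y$ with $\F_{q^N}$, where
$N=m/2$ in the orthogonal case and $N=m$ in the unitary case. Choose
$\lambda\in\F_{q^N}$ of order
\begin{equation}\label{eq:lambda}
 (q^N-1)/2\quad\text{(orthogonal)},\qquad
 (q^N-1)/(q+1)\quad\text{(unitary)}.
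\end{equation}
Let $x$ be the isometry that preserves $Y'$ and acts on $Y$ as
multiplication by $\lambda$. In the orthogonal case $x$ is a square in the
special orthogonal group, and in the unitary case it has determinant $1$,
so $x$ lies in our group. The order of $\lambda$ exceeds $q^{N/2}+1$.
Hence $\lambda$ generates $\F_{q^N}$ over $\F_q$ and is not conjugate to
$\lambda^{-1}$. Thus $Y$ and $Y'$ are nonisomorphic irreducible
$\langle x\rangle$-modules. They are the only proper nonzero invariant
subspaces, so $x$ is a derangement.

Finally let $V$ be orthogonal of odd dimension, and choose nondegenerate
hyperplanes $V^+$ and $V^-$ of the two types. The preceding constructions
also work in dimension $6$. Applied to $V^\pm$, and extended by the
identity on $(V^\pm)^\perp$, they give semisimple elements $x^\pm$ whose
only proper nonzero invariant nondegenerate subspaces are $V^\pm$ and
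$(V^\pm)^\perp$. The orbit $\Delta$ cannot meet both of these pairs, so
$x^+$ or $x^-$ is a derangement.

\smallskip\noindent\emph{Case (7).}
Put $a=\dim V_i\le m/2$. Suppose that a unipotent element $u$ permutes the
$V_i$. On a fixed summand its Jordan blocks have size at most $a$. The sum
of an orbit of $\ell^j>1$ summands is a module induced from
$\langle u^{\ell^j}\rangle$. Since $(t^{\ell^j}-1)^s=(t-1)^{s\ell^j}$ in
characteristic $\ell$, all Jordan blocks on this sum have size divisible
by $\ell$. Hence a unipotent element with a block of size $s>m/2$, where
$\ell\nmid s$, is a derangement.

Every block size $s\le m$ occurs in the linear and unitary groups, every
even one in the symplectic groups, and every odd one in the orthogonal
groups. One of the two largest available sizes is prime to $\ell$. Both
exceed $m/2$, except in the symplectic case with $m=4$, where we take
$s=4$. So there is a unipotent derangement, and (ii) gives $\ell=p\ge5$.

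It remains to find a semisimple derangement. Take $e=m$ for linear and
symplectic groups and for $\Omega_m^-(q)$. For unitary groups take $e=2m$
or $e=2m-2$ according as $m$ is odd or even. Take $e=m-1$ for orthogonal
groups of odd dimension, and $e=m-2$ for $\Omega_m^+(q)$. Then $r_e$
divides $|T|$ but not the order of the full linear or isometry group of
$V_1$. If $r_e>b$, it follows that $r_e\nmid|K|$, a contradiction. As
$r_e>e$, this leaves only $a=1$ with $V$ orthogonal of odd dimension or
plus type. There the stabilizer consists of signed permutation matrices,
whose eigenvalues have order at most $2m$. The element constructed
from~\eqref{eq:lambda} has an eigenvalue of order
$(q^{\lfloor m/2\rfloor}-1)/2$, which exceeds $2m$ because $q\ge5$ and
$m\ge7$. It is therefore a derangement.

\smallskip\noindent\emph{Case (8).}
For $q=3$ the five values of $n$, in the order listed, are
\[
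 3^3\cdot13,\quad 3^5\cdot13,\quad 3^5\cdot13,\quad 3^7\cdot13,\quad
 3^{11}\cdot5^2\cdot13,
\]
and none satisfies (i). Let $q\ge5$. No prime greater than $7$ divides
$|K|$. The distinct primes $r_3$ and $r_6$ divide $|T|$ and are congruent
to $1$ mod $3$, so one of them exceeds $7$. A second prime dividing $|T|$
but not $|K|$ is $q$ when $q\ge11$. When $q=5$, it is $5$ for $G_2(5)$ and
$13$ for the orthogonal groups.

\smallskip\noindent\emph{Case (9).}
Table~\ref{tab:exc} gives two derangements of coprime orders for each
subgroup. The entries $r_e$ and $q\pm\sqrt{3q}+1$ are element orders in
$T$ that are coprime to the order of the subgroup. For the entries marked
unipotent, note first that the centralizer in $T$ of a regular unipotent
element is an $\ell$-group, so such an element lies in no involution
centralizer. Also, the algebraic group $\SL_3$ has three unipotent classes,
whereas $G_2(q)$ meets at least five unipotent classes of the algebraic
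group $G_2$. So $\SL_3(q).2$ and $\SU_3(q).2$ each miss a unipotent class.
Lastly, ${}^3D_4(q)$ contains $\SL_2(q^3)$ and hence an element of order
$q^3+1$, while the maximal tori of $G_2(q)$ have order at most
$(q+1)^2<q^3+1$. This contradicts (ii) in every row.
\end{proof}

\begin{table}[htbp]
\centering\small
\caption{The subgroups in case (9) of Theorem~\ref{thm:odd}, from
\cite{LS}, with two derangements for each. Semisimple derangements are
specified by their orders. A Dynkin symbol denotes the normalizer of odd
index of a subsystem subgroup of that type, and $N$ denotes the normalizer
of odd index of a maximal torus.}\label{tab:exc}
\begin{tabular}{@{}lll@{}}
\toprule
$T$ & Subgroup & Derangements\\
\midrule
${}^2G_2(q)$ & $2\times\PSL_2(q)$, normalizer of a four-group
             & $q+\sqrt{3q}+1$, \ $q-\sqrt{3q}+1$\\
$G_2(q)$     & involution centralizer, $\SL_3(q).2$ & $r_6$, unipotent\\
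             & $\SU_3(q).2$ & $r_3$, unipotent\\
${}^3D_4(q)$ & involution centralizer & $r_{12}$, unipotent\\
             & normalizer of $\SL_3(q)$ & $r_{12}$, $r_6$\\
             & normalizer of $\SU_3(q)$ & $r_{12}$, $r_3$\\
             & $G_2(q)$ & $r_{12}$, \ $q^3+1$\\
$F_4(q)$     & the involution centralizer $2.\Omega_9(q)$ & $r_{12}$, unipotent\\
             & $2^2.\PO_8^+(q).S_3$ & $r_{12}$, $r_8$\\
$E_6(q)$     & $D_5$, $D_4$, $N$ & $r_{12}$, $r_9$\\
${}^2E_6(q)$ & $D_5$, $D_4$, $N$ & $r_{12}$, $r_{18}$\\
$E_7(q)$     & $A_1D_6$, $A_1^3D_4$, $A_1^7$, $N$ & $r_{14}$, $r_{18}$\\
$E_8(q)$     & $D_8$, $D_4^2$, $A_1^8$, $N$ & $r_{24}$, $r_{30}$\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By part (a), $d$ is a prime $p\equiv1\pmod4$. Suppose that $\Aut\Gamma$ has
no regular elementary abelian normal subgroup. Since $v$ is odd,
Theorem~\ref{thm:odd} applies and $v=n^k$. As $v$ is not a square, $k$ is
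odd and $n$ has squarefree part $p$. Let $T$ act on the first coordinate
of $\Delta^k$. Then $\pi|_T=n^{k-1}\theta$ with $n^{k-1}$ odd, and
$\sqrt p\notin\Q(\sqrt2)$. Lemma~\ref{lem:parity} therefore gives
statements (ii) and (iii) of Proposition~\ref{prop:simple}, in addition to
(i). This is impossible. So $\Gamma$ is a Cayley graph of an elementary
abelian group, and its order is an odd power of $p$.
\end{proof}

\begin{remark}
We do not know whether transitivity alone forces $v$ to be a prime power.
Lemma~\ref{lem:parity}(a) is not enough for this. The maps $z\mapsto az+b$
of $\F_{27}$, with $a$ a nonzero square, form a group that is transitive
on the $117=13\cdot3^2$ affine $\F_3$-lines. A nontrivial translation fixes
nine lines, and every element that is not a translation has order $13$.
\end{remark}

\section{Equivalent forms}\label{sec:equiv}

A symmetric conference matrix $C$ of order $v+1$ determines a regular
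two-graph on $v+1$ points. The stabilizer of a point in the automorphism
group of this two-graph is the automorphism group of the corresponding
descendant, which is a conference graph. Suppose that at least two primes
divide $v$ to an odd power. Lemma~\ref{lem:parity}(b) with $\varphi=1$
shows that every group of automorphisms of a descendant has an odd number
of orbits. By Theorem~\ref{thm:main}(a), each point stabilizer thus has at
least three orbits on the remaining points. This applies to every
symmetric conference matrix of order $66$ or $86$, and to any that may
exist of order $146$, $186$, $206$ or $222$. For comparison, the group of
order $21$ in \cite{Verma} has nine orbits on each of the two descendants
that it preserves.

The matrix $I+C/\sqrt v$ is the Gram matrix of an equiangular tight frame
of $v+1$ vectors in $\R^{(v+1)/2}$. Assume that its coherence $1/\sqrt v$
is irrational, and consider the orthogonal maps that permute the $v+1$
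lines and fix one of them. If they act transitively on the other lines,
then $v$ is a prime times a square. If they act primitively, then $v$ is a
prime power.

Part (a) also has a skew counterpart. A doubly regular tournament on
$v\equiv3\pmod4$ vertices has a skew-symmetric sign matrix $S$ with zero
diagonal, $S\one=0$ and $S^2=J-vI$. Formula~\eqref{eq:trace} then holds
with $\sqrt{-v}$ in place of $\sqrt v$, for a suitable labeling of the two
eigenspaces. The squarefree part $d$ of $v$ is congruent to $3$ mod $4$,
so $\Q(\sqrt{-v})$ has conductor $d$. The proofs in Section~\ref{sec:fix}
carry over, and the order of a vertex-transitive doubly regular tournament
is a square times a prime $p\equiv3\pmod4$.

\end{document}
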